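\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title{Sweeping words of optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a generic $g$-tuple of $n\times n$ matrices over an infinite field, $g\ge2$.
We prove that for every $L$ the words of length $L$ in $A$ span a space of dimension
$\min\{g^L,n^2\}$. In particular, they span the full matrix algebra if and only if
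$g^L\ge n^2$. This settles the case of odd $L$ left open by Klep and \v Spenko, answers a
question of Rosenthal, and proves the generic injectivity conjecture of P\'erez-Garc\'ia,
Verstraete, Wolf and Cirac. We also find the exact length of a generic $g$-dimensional
subspace of $M_n(\F)$ for all but $O(\log^5X)$ of the integers $n\le X$. The proofs rest
on matrices built from the base $g$ expansions of the fractions $p/n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ generate the algebra $M_n(\F)$ of $n\times n$ matrices over a field $\F$. The
{\bf length} of $S$ is the least $L$ such that the products of at most $L$ elements of
$S$, the empty product included, span $M_n(\F)$. Paz \cite{Paz} conjectured that it never
exceeds $2n-2$. After successive improvements \cite{Pap,Shi,Spr}, a linear bound has
recently been announced \cite{VGSA}.

Generic matrices generate much faster. There are $g^L$ words of length $L$ in $g$
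matrices, so these words cannot span $M_n(\F)$ unless
\begin{equation}\label{count}
g^L\ge n^2 .
\end{equation}
Rosenthal \cite{Ros} asked whether this is the only obstruction, and proved that it is
for $L=2$. The same problem had arisen for matrix product states, where
P\'erez-Garc\'ia, Verstraete, Wolf and Cirac \cite{PVWC} conjectured that \eqref{count}
suffices for generic matrices. Numerical evidence, and a bound with a larger constant for
large $g$ and $n$, were given in \cite{CSWCP}. Klep and \v Spenko \cite{KS} proved that
\eqref{count} suffices when $L$ is even, and left the odd case open. Their theorem gives
the bound $L=2\lceil\log_gn\rceil$, which Jia and Capel \cite{JC} brought to quantum
information theory and which is, to our knowledge, the best one available. For odd $L$ it
reaches the size $n=g^{(L-1)/2}$, whereas \eqref{count} allows $n\le g^{L/2}$.

In this note we solve the problem for all $g$, $n$ and $L$, in every characteristic. More
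precisely, the words of length $L$ in generic matrices are linearly independent as long
as $g^L\le n^2$, and they span $M_n(\F)$ as soon as $g^L\ge n^2$
(Theorem \ref{thm:words}). This confines the length of a generic subspace of $M_n(\F)$ to
two consecutive values. A further argument shows that the smaller value is the true one
outside a very thin set of $n$ (Theorem \ref{thm:length} and Corollary \ref{cor:length}).

As in \cite{KS}, we prove that a determinant is nonzero by isolating one of its terms. The
proof in \cite{KS} lets the two halves of a word select a row and a column, which is why
it needs an even length. We read a word as the base $g$ expansion of a number in $[0,1)$
instead, and assign to row $p$ the words near $[p/n,(p+1)/n)$. Multiplication by $g$
modulo $1$ preserves the set of fractions $p/n$. This allows us to realize the assignment
by matrices of size exactly $n$, and the $n^2\times n^2$ determinant splits into $n$
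determinants of size $n$.

Section \ref{sec:main} fixes the notation and states the results. Section
\ref{sec:proofs} contains the proofs; the matrices just mentioned are defined in
Subsection \ref{sec:words}.

\section{Main results}\label{sec:main}

\subsection{Notation and preliminaries}
Throughout, $\F$ is an infinite field and $g\ge2$. Our letters are $x_0,\dots,x_{g-1}$,
and we identify the word $x_{k_0}\cdots x_{k_{t-1}}$ with the string of digits
$k_0\cdots k_{t-1}$. Its {\bf value} is $\sum_i k_ig^{t-1-i}$. We write $w(A)$ for the
evaluation of a word $w$ at a tuple $A=(A_0,\dots,A_{g-1})$. Following \cite{KS}, a set of
words {\bf sweeps} $M_n(\F)$ if its evaluations at some $A\in M_n(\F)^g$ span $M_n(\F)$.
Intervals such as $[i,j)$ in the proofs consist of integers.

A minor which is nonzero at some point is a nonzero polynomial. This gives the following
standard fact.

\begin{lemma}\label{generic}
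Consider a matrix whose entries are polynomial functions on a finite-dimensional
$\F$-vector space $T$. If it has rank at least $r$ at some point of $T$ over an extension
field of $\F$, then it has rank at least $r$ on a nonempty Zariski open subset of $T$.
\end{lemma}

\subsection{Main result on words}

\begin{theorem}\label{thm:words}
Let $n\ge1$. For all $A$ in a nonempty Zariski open subset of $M_n(\F)^g$ and for every
$L\ge1$, the words of length $L$ in $A$ span a space of dimension
\[
\min\{g^L,n^2\}.
\]
If $g^L\ge n^2$, then the $n^2$ words of length $L$ with the values
\[
\lfloor g^Lp/n\rfloor+j,\qquad 0\le p,j<n,
\]
sweep $M_n(\F)$.
\end{theorem}

\subsubsection{Length of a generic subspace}
Let $\ell_g(n)$ be the least $L$ such that the words of length at most $L$ sweep
$M_n(\F)$. By Lemma \ref{generic} this is the length of the span of a generic $g$-tuple.
It is also the smallest length of any generating $g$-tuple. Counting words gives the lower
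bound
\[
\lambda_g(n)=\min\{L\mid N_L\ge n^2\},\qquad\text{where } N_L=1+g+\dots+g^L .
\]

\begin{theorem}\label{thm:length}
There is a constant $C$, depending only on $g$, such that the words of length at most $L$
sweep $M_n(\F)$ whenever $n\le\sqrt{N_L}-CL^4$.
\end{theorem}

\begin{corollary}\label{cor:length}
For every $n$,
\[
\lambda_g(n)\le\ell_g(n)\le\lceil2\log_gn\rceil\le\lambda_g(n)+1 .
\]
For fixed $g$, the equality $\ell_g(n)=\lambda_g(n)$ holds for all but $O(\log^5X)$ of the
integers $n\le X$.
\end{corollary}

\subsubsection{Words in random matrices}
A tuple $A\in M_n(\CC)^g$ defines a translation invariant matrix product state, which is
called injective on $L$ sites if the map
\[
\Gamma_L\colon M_n(\CC)\to\CC^{g^L},\qquad Z\mapsto\big(\tr(Z\,w(A))\big)_{|w|=L},
\]
is injective. The next statement contains the conjecture of \cite{PVWC}.

\begin{corollary}\label{cor:mps}
For almost every $A\in M_n(\CC)^g$, and also for almost every $g$-tuple of unitary
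matrices, $\Gamma_L$ has rank $\min\{g^L,n^2\}$ for all $L\ge1$. In particular,
$\Gamma_L$ is injective exactly when $L\ge2\log_gn$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

We begin with three lemmas that serve for both theorems. The indeterminates $\tau$ and
$\ep$ are fixed, and $\cO=\F(\tau)[[\ep]]$. Vectors over $\cO$ that are linearly
independent modulo $\ep$ are linearly independent over the fraction field of $\cO$.

\subsection{Triangular tuples and leading terms}\label{sec:tools}

\begin{lemma}\label{det}
Let $M$ be a square matrix over $\F[\tau]$ with columns indexed by consecutive integers.
Let its rows be partitioned into groups $J_1,\dots,J_s$ with real {\bf slopes}
$\gamma_1<\dots<\gamma_s$, such that every nonzero entry $M_{mq}$ with $m\in J_i$ equals
$\tau^{\gamma_iq+c_m}$, where $c_m$ depends only on $m$. Cut the columns, from left to
right, into intervals $J_1^*,\dots,J_s^*$ with $|J_i^*|=|J_i|$. If each block
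$J_i\times J_i^*$ has exactly one nonzero entry in every row and every column, then
$\det M\ne0$.
\end{lemma}

\begin{proof}
A nonzero term of the determinant comes from a bijection $\sigma$ from rows to columns,
and it has degree $\sum_i\sum_{m\in J_i}(\gamma_i\sigma(m)+c_m)$. By the rearrangement
inequality, this expression is maximal among all bijections precisely when
$\sigma(J_i)=J_i^*$ for all $i$. Exactly one such bijection gives a nonzero term, so that
term does not cancel.
\end{proof}

Fix an integer $a\ge1$, and consider matrices of size at least $a$, acting from the right
on row vectors. Let $e_0,\dots,e_{a-1}$ be the first $a$ standard basis vectors. \emph{We
put $e_q=0$ for $q\ge a$}; any remaining basis vectors will have other names. Let $U_s$ be
the span of the $e_q$ with $q\ge s$, over the ring of scalars in use. Set
$\kappa(s)=\lfloor gs/a\rfloor$, and for $0\le p<a$ set
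\begin{equation}\label{digits}
p_t=g^tp\bmod a,\qquad k_t=\kappa(p_t),\qquad\text{so that}\quad p_{t+1}=gp_t-k_ta .
\end{equation}
Then $k_0,k_1,\dots$ are the base $g$ digits of $p/a$, and the word $k_0\cdots k_{t-1}$
has value $\lfloor g^tp/a\rfloor$. Call a tuple $A$ {\bf $a$-triangular} if
\[
e_sA_k\in U_{gs-ka}\qquad\text{whenever } 0\le s<a \text{ and } k\le\kappa(s).
\]
The $a$-triangular tuples of a given size form a vector space.

\begin{lemma}\label{zero}
If $A$ is $a$-triangular and $w$ is a word of length $t$ and value less than
$\lfloor g^tp/a\rfloor$, then $e_pw(A)=0$.
\end{lemma}

\begin{proof}
As $\kappa$ is nondecreasing, $U_{p_i}A_{k_i}\subseteq U_{p_{i+1}}$, and
$U_{p_i}A_k\subseteq U_a=0$ for $k<k_i$. The word $w$ begins with $k_0\cdots k_{i-1}k$ for
some $i$ and some $k<k_i$.
\end{proof}

Our tuples will have the form $A_k=B_k+R_k$ over $\cO$, where
\begin{equation}\label{BR}
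e_sB_k=e_{gs+k},\qquad R_k\equiv0\pmod\ep,\qquad e_sR_k\equiv0\pmod{\ep^{s+1}}.
\end{equation}
If a word $v$ has length $r$ and value $u$, then
\begin{equation}\label{shift}
e_s\,v(B)=e_{g^rs+u}.
\end{equation}

\begin{lemma}\label{lead}
Assume \eqref{BR}. For $\xi\in U_s$, $k\ge1$ and any word $v$,
\[
\xi A_k\,v(A)\equiv\xi B_k\,v(B)+\xi R_k\,v(B)\pmod{\ep^{s+2}}.
\]
\end{lemma}

\begin{proof}
The difference $v(A)-v(B)$ is a sum of products $v'(B)R_jv''(A)$. Since $k\ge1$, we have
$\xi B_kv'(B)\in U_{s+1}$, so $\xi B_k(v(A)-v(B))$ is divisible by $\ep^{s+2}$. The same
holds for $\xi R_k(v(A)-v(B))$, because $\xi R_k$ is divisible by $\ep^{s+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:words}}\label{sec:words}
In this subsection $a=n$ and all matrices have size $n$. Put
\[
y_k=\sum_{q\ge0}\tau^{(g-k)q}e_q\quad(1\le k<g),\qquad
z_s=\sum_{q\ge s}\tau^{gnq}e_q ,
\]
and define $A_k=B_k+R_k$ by
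\begin{equation}\label{tuple}
e_sB_k=e_{gs+k},\qquad
e_sR_k=\begin{cases}
\ep^{s+1}y_k&\text{if }k>\kappa(s),\\
\ep^{s+1}z_{gs-kn}&\text{if }k=\kappa(s)\ge1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Note that $R_0=0$, and that $e_sB_k=0$ for all $k$ if $\kappa(s)\ge1$. Hence $A$ is
$n$-triangular, and it satisfies \eqref{BR}.

\begin{lemma}\label{path}
Let $0\le p<n$ and $t\ge0$. The vector $e_pA_{k_0}\cdots A_{k_{t-1}}$ is a nonzero scalar
multiple of a vector $\xi_t\in U_{p_t}$ over $\cO$ whose coefficient at $e_{p_t}$ is a
unit. If $t\ge1$ and $k_{t-1}\ge1$, we may take $\xi_t\equiv z_{p_t}\pmod\ep$.
\end{lemma}

\begin{proof}
Start with $\xi_0=e_p$. If $k_t=0$, then $p_{t+1}=gp_t$ and we take $\xi_{t+1}=\xi_tB_0$.
Suppose $k_t\ge1$. For $s\ge p_t$ the vector $e_sA_{k_t}$ is either zero or
$\ep^{s+1}z_{gs-k_tn}$, and the latter is the case for $s=p_t$. So $\xi_tA_{k_t}$ is a unit
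times $\ep^{p_t+1}\xi_{t+1}$, where $\xi_{t+1}\in U_{p_{t+1}}$ and
$\xi_{t+1}\equiv z_{p_{t+1}}\pmod\ep$.
\end{proof}

Fix $L\ge1$. Let $w_m$ be the word of length $L$ and value $m$, and put
$\mu_p=\lfloor g^Lp/n\rfloor$ for $0\le p\le n$.

\begin{proposition}\label{row}
For $0\le p<n$, the vectors $e_pw_m(A)$ with $\mu_p\le m<\min\{\mu_p+n,\mu_{p+1}\}$ are
linearly independent.
\end{proposition}

\begin{proof}
Write $\mu=\mu_p$. If $\mu=0$, then either $p=0$, or else $g^L\le g^Lp<n$ and
$\mu_{p+1}\le1$. In both cases $g^Lp+m<n$ for all $m$ in question. By \eqref{shift} our
vectors reduce modulo $\ep$ to distinct basis vectors, and we are done.

Let $\mu>0$, and let $g^h$ be the largest power of $g$ dividing $\mu$. Then $h<L$, the
digit $k_{L-h-1}$ is nonzero, and $k_{L-h}=\dots=k_{L-1}=0$. In particular
$p_L=g^hp_{L-h}$. Put
\[
\nu=\min\{g^h,\,n-p_L\}.
\]
An integer $m>\mu$ has {\bf type} $(r,k)$ if the highest base $g$ digit in which it
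differs from $\mu$ is the coefficient of $g^r$, and this digit of $m$ is $k$. Necessarily
$k\ge1$. For $m\in[\mu,\mu+n)$ define
\[
\eta_m=\begin{cases}
\displaystyle\sum_{j\ge p_{L-h}}\tau^{gnj}e_{g^hj+u}
 &\text{if }m<\mu+\nu,\text{ where }u=m-\mu,\\[3ex]
\displaystyle\sum_{j\ge0}\tau^{(g-k)j}e_{g^rj+u}
 &\text{if }m\ge\mu+\nu\text{ has type }(r,k),\text{ where }u=m\bmod g^r .
\end{cases}
\]
The proposition follows from the two steps below.

\smallskip
\emph{Step 1. For $m\in[\mu,\mu+n)$ with $m<g^L$, the vector $e_pw_m(A)$ is a nonzero
scalar multiple of a vector congruent to $\eta_m$ modulo $\ep$.}

If $m<\mu+\nu$, then $w_m=k_0\cdots k_{L-h-1}v$, where $v$ has length $h$ and value $u$.
Lemma \ref{path} and \eqref{shift} give $\xi_{L-h}v(A)\equiv z_{p_{L-h}}v(B)=\eta_m$.

Now let $m\ge\mu+\nu$ have type $(r,k)$, and put $t=L-1-r$. Then
$w_m=k_0\cdots k_{t-1}kv$, where $k>k_t$ and $v$ has length $r$ and value $u$. Iterating
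\eqref{digits} gives $g^{r+1}p_t=p_L+n(\mu\bmod g^{r+1})$. Hence $\xi_tB_kv(B)\in U_q$ with
\[
q=g^{r+1}p_t+kg^r+u=p_L+n\,(\mu\bmod g^{r+1})+(m\bmod g^{r+1}).
\]
If $r\ge h$, then $\mu\bmod g^{r+1}>0$, so $q\ge n$. If $r<h$, then $\nu\le m-\mu<g^h$.
This forces $\nu=n-p_L$, and again $q=p_L+m-\mu\ge n$. Thus $\xi_tB_kv(B)=0$. By
\eqref{tuple}, $\xi_tR_k\equiv\beta\ep^{p_t+1}y_k\pmod{\ep^{p_t+2}}$ for a unit $\beta$.
Lemma \ref{lead} now yields
\[
\xi_tA_kv(A)\equiv\beta\ep^{p_t+1}y_kv(B)=\beta\ep^{p_t+1}\eta_m\pmod{\ep^{p_t+2}}.
\]

\smallskip
\emph{Step 2. The $n$ vectors $\eta_m$, $m\in[\mu,\mu+n)$, are linearly independent.}

If $g^h\ge n$, then $p_L=0$, $\nu=n$ and $\eta_{\mu+u}=e_u$. Assume therefore that $g^h<n$.
We apply Lemma \ref{det} to the matrix with rows $\eta_m$.

The integers of a given type $(r,k)$, if there are any, form an interval of length $g^r$
which starts at a multiple of $g^r$. These intervals follow each other in the
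lexicographic order of $(r,k)$, and those with $r<h$ fill $[\mu+1,\mu+g^h)$. As groups of
rows take $[\mu,\mu+\nu)$ and the nonempty intersections of these intervals with
$[\mu+\nu,\mu+n)$. The first group has slope $gn/g^h>g$, and a group of type $(r,k)$ has
slope $(g-k)/g^r$. Since $1\le g-k\le g-1$, the slopes strictly decrease from each group to
the next. So the columns assigned to a group $J=[m',m'')$ form the reflected interval
\[
J^*=[\mu+n-m'',\ \mu+n-m').
\]
Put $r=h$ for the first group. For it $J^*=[n-\nu,n)$ is contained in $[p_L,n)$. Hence in
every block $J\times J^*$ the entry $(m,q)$ is nonzero if and only if
$q\equiv m\pmod{g^r}$. As $|J|\le g^r$, it remains to check that $J$ and $J^*$ represent
the same residues modulo $g^r$. This is clear if $|J|=g^r$. Otherwise there are three
cases.
\begin{enumerate}
\item $J$ is the first group. Then $\nu=n-p_L$, so $J$ starts at $\mu$ and $J^*$ starts at
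$p_L$. Both are multiples of $g^h$.
\item $J$ is the interval of a type, cut on the left at $\mu+\nu$. Then $r<h$ and
$\nu=n-p_L$. The interval is not cut on the right, because $g^h<n$. So the right endpoints
of $J$ and $J^*$, namely $m''$ and $n-\nu=p_L$, are multiples of $g^r$.
\item $J$ is the interval of a type, cut only on the right, at $\mu+n$. Then $J$ starts at
a multiple of $g^r$ and $J^*$ starts at $0$.
\end{enumerate}
In each case the residues agree, and Lemma \ref{det} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
Let $I_p=[\mu_p,\min\{\mu_p+n,\mu_{p+1}\})$. We claim that the matrices $w_m(A)$ with
$m\in I_0\cup\dots\cup I_{n-1}$ are linearly independent. Given a nontrivial relation, let
$p$ be the largest index such that some $m\in I_p$ occurs in it, and multiply by $e_p$ on
the left. Lemma \ref{zero} removes all terms with $m<\mu_p$, and what is left contradicts
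Proposition \ref{row}.

Each difference $\mu_{p+1}-\mu_p$ is $\lfloor g^L/n\rfloor$ or $\lceil g^L/n\rceil$. If
$g^L\le n^2$, the intervals $I_p$ therefore cover $[0,g^L)$. If $g^L\ge n^2$, then
$I_p=[\mu_p,\mu_p+n)$ for all $p$. By Lemma \ref{generic}, the theorem holds for each fixed
$L$ on a nonempty Zariski open set.

Finally, if the words of length $L\ge1$ in a tuple $A$ span $M_n(\F)$, then
$\sum_kA_kM_n(\F)=M_n(\F)$, so the words of length $L+1$ span as well. Hence only finitely
many of these open sets need to be intersected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mps}]
The rank of $\Gamma_L$ is the dimension of the span of the words of length $L$. A nonzero
polynomial on $M_n(\CC)^g$ vanishes only on a null set. It also restricts to a nonzero real
analytic function on the connected group $U(n)^g$, which is Zariski dense in $M_n(\CC)^g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:length}}
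We first show that the words of bounded length span almost everything, and then remove the
defect at the cost of two more letters. Implied constants depend only on $g$. We use
Iwaniec's bound for Jacobsthal's function \cite{Iwa}: there is an absolute constant $C_0$
such that, for every $M\ge2$, any $C_0(\log M)^2$ or more consecutive integers include one
that is coprime to $M$.

\begin{proposition}\label{almost}
Let $d$ be large and $b=\lfloor\sqrt{N_d}\rfloor$. The words of length at most $d$ in a
generic $g$-tuple of $b\times b$ matrices span a space of dimension at least
$b^2-O(d^4b)$.
\end{proposition}

\begin{proof}
Choose $a\le b-d$ with $a=b-O(d^4)$ and coprime to $g\prod_{j=1}^d(g^j-1)$. We use the
notation of Subsection \ref{sec:tools} for this $a$, and let $f_1,\dots,f_d$ be further
standard basis vectors. For $1\le p\le a-2$ the residues $p_0,\dots,p_d$ are distinct. Let
$\Omega_p$ be the set of words whose length $t\le d$ and value $m$ satisfy
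\[
\lfloor g^tp/a\rfloor<m<\lfloor g^t(p+1)/a\rfloor .
\]
Then $|\Omega_p|\ge N_d/a-2(d+1)\ge a-2d-2$.

Fix $p$. Let $k'_0,k'_1,\dots$ be the digits of $(p+1)/a$, and let $t_0$ be the first index
with $k'_{t_0}\ne k_{t_0}$, so that $k'_{t_0}>k_{t_0}$. Call $c\in\Omega_p$ a {\bf stem}
if no proper prefix of $c$ lies in $\Omega_p$. Every word in $\Omega_p$ begins with a
unique stem, and every word of length at most $d$ that begins with a stem lies in
$\Omega_p$. A stem has one of the forms
\begin{enumerate}
\item[(i)] $k_0\cdots k_{t-1}k$ with $t\ge t_0$ and $k>k_t$, where $k<k'_t$ if $t=t_0$;
\item[(ii)] $k'_0\cdots k'_{t-1}k$ with $t>t_0$ and $k<k'_t$.
\end{enumerate}
Assign to the stems distinct positive integers $\alpha_c$ not divisible by $g$, and put
$y_c=\sum_q\tau^{\alpha_cq}e_q$. Define $A_k=B_k+R_k$, depending on $p$, by
$e_sB_k=e_{gs+k}$ and
\begin{align*}
e_sR_k&=\begin{cases}
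\ep^{s+1}e_{gs-ka}&\text{if }k=\kappa(s)\ge1,\\
\ep^{s+1}y_c&\text{if }s=p_t\text{ and }c=k_0\cdots k_{t-1}k\text{ is a stem of form (i)},\\
\ep^{s+1}f_{t_0+1}&\text{if }s=p_{t_0}\text{ and }k=k'_{t_0},
\end{cases}\\
f_tB_k&=\begin{cases}
f_{t+1}&\text{if }t<d\text{ and }k=k'_t,\\
y_c&\text{if }c=k'_0\cdots k'_{t-1}k\text{ is a stem of form (ii)}.
\end{cases}
\end{align*}
All rows not specified are zero. This tuple is $a$-triangular and satisfies \eqref{BR}, and
$e_pA_{k_0}\cdots A_{k_{t-1}}$ is a nonzero multiple of $e_{p_t}$.

Write $w\in\Omega_p$ as $k_0\cdots k_{t-1}kv$ with $k>k_t$. Call $(p,w)$ {\bf exceptional}
if $e_{p_t}B_kv(B)$ is nonzero, and thus equal to some $e_q$ with $q<a$. By \eqref{shift},
the triple $(t,|v|,q)$ determines $p_t$ and $kv$. It therefore determines $p$ and $w$, as
$g$ is invertible modulo $a$. So there are at most $d^2a$ exceptional pairs altogether. If
$(p,w)$ is not exceptional and $w=cv'$ with $c$ a stem, then Lemma \ref{lead} shows that
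$e_pw(A)$ is a nonzero multiple of a vector congruent modulo $\ep$ to
\[
\eta_w=y_c\,v'(B)=\sum_{j\ge0}\tau^{\alpha_cj}e_{g^rj+u},
\]
where $r$ and $u$ are the length and the value of $v'$.

Define $\eta_w$ by this formula for all $w\in\Omega_p$. These vectors have rank at least
$\min\{a,|\Omega_p|\}$. Indeed, group them by $(c,r)$. A group has $g^r$ rows, one for each
residue modulo $g^r$, and the slopes $\alpha_c/g^r$ are distinct. Select
$\min\{a,|\Omega_p|\}$ rows by taking whole groups and at most one partial group, and
assign intervals of columns, starting from column $0$, as in Lemma \ref{det}. From the
partial group take the rows whose residues occur in its interval. Lemma \ref{det} then
gives a nonzero minor.

Let $E_p$ be the number of exceptional pairs $(p,w)$. By Lemma \ref{generic} there is a
single $a$-triangular tuple $A$ over $\F$ such that, for every $p$, the vectors $e_pw(A)$
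with $w\in\Omega_p$ have rank at least $a-2d-2-E_p$. By Lemma \ref{zero}, $e_{p'}w(A)=0$
for $w\in\Omega_p$ and $p'>p$. As in the proof of Theorem \ref{thm:words} the ranks add
up, and the words span a space of dimension at least
\[
(a-2)(a-2d-2)-d^2a=b^2-O(d^4b).\qedhere
\]
\end{proof}

The next lemma passes from words $w$ to words $x_kwx_l$, as does the recursion in
\cite{KS}. Its first half rests on the familiar fact that degrees of matrix
semi-invariants are divisible by the size of the matrices; compare the divisibility
phenomena for ranks in \cite{IQS}.

\begin{lemma}\label{grow}
Let $b,c\ge1$ be coprime. Suppose that the words of length $d+1$ sweep $M_b(\F)$, and that
the words of length at most $d$ in generic $b\times b$ matrices span a space of dimension
$\rho\ge b(b+c)/g$. Then the words of length at most $d+2$ sweep $M_n(\F)$ for
$b\le n\le b+c$.
\end{lemma}

\begin{proof}
By Lemma \ref{generic} we may assume that $\F$ is algebraically closed. Let $A_k$ and $X_k$
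be matrices of independent indeterminates, of sizes $b\times b$ and $c\times b$. Let $Q$ be
the vector space over $\F(A,X)$ with the words of length at most $d$ as a basis. We first
show that the linear map
\[
\Phi\colon Q^g\to M_{(b+c)\times b}(\F(A,X)),\qquad
(\phi_k)_k\mapsto\sum_k\begin{pmatrix}A_k\\X_k\end{pmatrix}\phi_k(A),
\]
is surjective. Its upper component is surjective by hypothesis, so $\Phi$ has rank
$b^2+\sigma$ with $\sigma\le bc$. The row space of the matrix of $\Phi$ has a basis
consisting of $b^2$ rows that do not involve $X$ and $\sigma$ rows that are linear in $X$.
Divide the maximal minors of this basis by their greatest common divisor. We obtain a
Pl\"ucker vector $\pi$ of the row space whose entries are coprime polynomials, homogeneous
in $X$ of some degree $\delta\le\sigma$.

For $(h,h')\in\GL_b(\F)\times\GL_c(\F)$, the substitution
$(A_k,X_k)\mapsto(hA_kh^{-1},h'X_kh^{-1})$ replaces $\Phi$ by its composite with an
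invertible map of the target. It preserves the row space, and so multiplies $\pi$ by a
constant. This constant is an algebraic character of the group, hence of the form
$\det(h)^i\det(h')^j$. Taking $h$ and $h'$ scalar shows that both $b$ and $c$ divide
$\delta$. So $bc$ divides $\delta$.

Suppose $\sigma<bc$. Then $\delta=0$, and $\ker\Phi$ has a basis defined over $\F(A)$. For
a member $(\phi_k)_k$ of this basis, $\sum_kX_k\phi_k(A)=0$ forces $\phi_k(A)=0$ for all
$k$. Hence $\Phi$ has rank at least $g\rho\ge b^2+bc$, a contradiction.

Now specialize $A$ and $X$ over $\F$ so that $\Phi$ remains surjective and $A_0$ is
invertible, and keep only the first $n-b$ rows of each $X_k$. We have
$n\le g\rho/b\le gb$. So there are $b\times(n-b)$ matrices $Y_l$ such that the rows of the
$g$ matrices $(A_l\ \ Y_l)$ together span $\F^n$. Put
\[
\widetilde A_k=\begin{pmatrix}A_k&\ep Y_k\\X_k&0\end{pmatrix}.
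\]
For any word $w$,
\[
\widetilde A_k\,w(\widetilde A)\,\widetilde A_l
\begin{pmatrix}I_b&0\\0&\ep^{-1}I_{n-b}\end{pmatrix}
\equiv\begin{pmatrix}A_k\\X_k\end{pmatrix}w(A)\,(A_l\ \ Y_l)\pmod\ep .
\]
As $k,l$ and $|w|\le d$ vary, the right-hand sides span
$\sum_lM_{n\times b}(\F)\,(A_l\ \ Y_l)=M_n(\F)$. Lemma \ref{generic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
The case $L=0$ is trivial, and by enlarging $C$ we may assume that $L$ is large. Put
$d=L-2$ and $b=\lfloor\sqrt{N_d}\rfloor$. Since $b^2<g^{d+1}$, Theorem \ref{thm:words}
shows that the words of length $d+1$ sweep $M_n(\F)$ for all $n\le b$. By Proposition
\ref{almost}, the dimension $\rho$ in Lemma \ref{grow} satisfies $g\rho/b\ge gb-O(L^4)$.
Iwaniec's bound provides $c\ge1$ coprime to $b$ with
\[
g\rho/b-O(L^2)\le b+c\le g\rho/b .
\]
By Lemma \ref{grow}, the words of length at most $L$ sweep $M_n(\F)$ for $b\le n\le b+c$.
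Finally $N_L=g^2N_d+g+1$, so $\sqrt{N_L}\le gb+g+1\le b+c+O(L^4)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:length}]
The three inequalities follow from counting words, from Theorem \ref{thm:words}, and from
$N_L<g^{L+1}$, respectively. If $\ell_g(n)>\lambda_g(n)=L$, then
$\sqrt{N_L}-CL^4<n\le\sqrt{N_L}$ by Theorem \ref{thm:length}. For $n\le X$ we have
$L=O(\log X)$, which leaves $O(\log^5X)$ possibilities for $n$.
\end{proof}

\begin{remark}
(a) Klep and \v Spenko note that their bound can be attained by symmetric matrices. The
optimal bound cannot always be. In characteristic other than $2$, the skew-symmetric parts
of the words of length $L$ in symmetric matrices span a space of dimension at most
$(g^L-g^{\lceil L/2\rceil})/2$, because transposition reverses words. For $g=L=3$ and $n=5$
this number is $9<\binom52$, although $g^L\ge n^2$.

(b) It is asked in \cite{KS} whether any $n^2$ words of a common length
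$L\ge\lceil2\log_2n\rceil$ in two letters sweep $M_n(\F)$. This fails for $n\ge2$ and
$L\ge n^2$. In a basis in which $A_0$ is diagonal, the $L$ matrices $A_0^iA_1A_0^{L-1-i}$
all have the same diagonal. Generically, and hence always, they span a space of dimension
at most $n^2-n+1$. So the choice of words in Theorem \ref{thm:words} matters.

(c) We have not proved that $\ell_g(n)=\lambda_g(n)$ for every $n$. Only the integers $n$
lying less than $CL^4$ below one of the numbers $\sqrt{N_L}$ remain undecided, and for them
$\ell_g(n)$ is $L$ or $L+1$.
\end{remark}

\end{document}
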